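# Generic singularities of quotients of regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $c\ge 0$ and in every characteristic, we construct a regular local ring $R$ with a prime $\mathfrak p$ such that $R/\mathfrak p$ has embedding codimension $c+1$ at every nonzero prime. Hence complete intersections of codimension at most $c$ never satisfy Valabrega's quotient condition, which answers a question of Ikeda. In characteristic zero we determine the least dimension of a regular counterexample, with and without the requirements that it be local or Nagata. We also realize any sequence of integral complete intersection singularities, up to field extension, at the closed points of a single integral quotient of a regular ring, provided they are cut out by a fixed number of equations.

## 1. Outline of the paper

This paper has two aims. The first is to decide whether an integral quotient of a complete intersection of codimension at most $c$ is again such a ring on a nonempty open set. Ikeda asked this for $c\ge1$ in [Ik, Question 7.1]. The answer is no for every $c$, even for quotients of regular local rings. The second aim is to find, in characteristic zero, the exact dimension in which the failure begins.

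Without a bound on the codimension the answer is yes, by Greco and Marinari [GM]. For $c=0$, that is, for regularity, Nagata [Na] gave a counterexample in positive characteristic. Valabrega [Va] asked about characteristic zero, and [Ik, §7] lists that question as open. For non-local rings, however, a negative answer is already implicit in an example of Eisenbud and Hochster [EH] and in one of Gabber [La]. We claim no novelty for that case. Our contribution is the case $c\ge1$, together with the sharp dimensions.

Both of our constructions extend known ones.

- The first is a version in arbitrary codimension of the ring of [EH], which uses the method of [Ho]. In codimension one, factoriality gives the Noetherian property. Here a flatness argument is needed instead.
- The second produces local domains of the kind studied by Rotthaus [Ro1, Ro2], Brodmann–Rotthaus [BR] and Nishimura [Ni], using Heitmann's device of enumerating elements while changing coordinates [He]. The additional point is to present these domains as quotients of regular local rings.

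In §2 we state the problems and the answers, and in §3 we collect the standard results we use. We treat non-local rings in §4 and local rings in §5. We determine the least dimensions in §6.

For a Noetherian local ring $A$ we write $\operatorname{codim}A=\operatorname{edim}A-\dim A$.

## 2. Overview

A property $\mathbb P$ of Noetherian local rings satisfies the *quotient condition* of [Va] if the following holds.

> **(QC)** If all local rings of a Noetherian ring $R$ have $\mathbb P$, then for every prime $\mathfrak p$ the $\mathbb P$-locus of $R/\mathfrak p$ contains a nonempty open set.

Let $\mathsf{CI}_{\le c}$ be the property of being a complete intersection with $\operatorname{codim}\le c$.

**Problem 1** (Ikeda). Does $\mathsf{CI}_{\le c}$ satisfy (QC) for $c\ge1$?

Call a regular ring $R$ *$c$-bad* if, for some prime $\mathfrak p$, the points at which $R/\mathfrak p$ has $\operatorname{codim}>c$ are dense in $\operatorname{Spec}R/\mathfrak p$. Regular local rings have $\mathsf{CI}_{\le c}$, so any $c$-bad ring settles Problem 1.

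**Problem 2.** What is the least dimension of a $c$-bad regular ring?

For rings containing $\mathbb Q$ the answer is the following (Theorem 3).

| | not necessarily Nagata | Nagata |
|---|---|---|
| not necessarily local | $c+2$ | $c+3$ |
| local | $c+3$ | $c+4$ |

In §4 we view each prescribed singularity as the central fibre of a map to $\mathbb A^r$, and we form the fibre product of all these maps. At the $i$-th closed point, the $i$-th factor is at its singular point and every other factor is at the generic point of its central fibre. The total space is regular there.

In §5 we start from equations $F(g)=0$, where $g$ is part of a coordinate system. We choose $g$ to be formal, but algebraic modulo every nonzero algebraic function. The formal subscheme $g=0$ is then Zariski dense, and it meets algebraic hypersurfaces in algebraic subschemes. These intersections are the required singular points.

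## 3. A quick review of the tools

**(T1)** [Mat, Theorem 22.5]. Let $V\to W$ be a flat local homomorphism of Noetherian local rings. If $s\in W$ is a nonzerodivisor on the closed fibre, then it is a nonzerodivisor on $W/JW$ for every ideal $J\subset V$.

**(T2)** [EGA, $0_{\rm III}$, 10.3.1.3]. Consider a filtered system of Noetherian local rings with flat local transition maps, in which each maximal ideal generates the later ones. Its colimit is Noetherian and flat over each term.

**(T3)** [St, Tags 05GG, 05GH]. Let $I$ be a finitely generated ideal of a ring $S$, with $S/I$ Noetherian. The $I$-adic completion $R$ of $S$ is Noetherian and $IR$-adically complete, and $R/I^nR=S/I^n$ for all $n$.

**(T4)** A Noetherian $\mathbb Q$-algebra $R$ is Nagata if and only if $R/\mathfrak q$ has finite normalization for every prime $\mathfrak q$. By Marot [Mar], an $I$-adically complete Noetherian ring $R$ is Nagata if $R/I$ is.

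**(T5)** The strict henselization of an excellent local ring is excellent [Gr]. The G-ring property descends along faithfully flat regular maps [Mat, Theorem 32.2], and a regular local G-ring is excellent. Hence a regular local ring is excellent if it is a filtered colimit of local-étale algebras over an excellent local ring.

**(T6)** For a flat morphism of finite type between Noetherian schemes, the points of the source at which the fibre is geometrically normal form an open set [EGA, IV, 12.1.6]. If all fibres are geometrically normal and the target is normal, then the source is normal [Mat, Theorem 23.9].

## 4. Prescribing the singularities at the closed points

### 4.1. The fibre product

**Situation.** Let $k$ be algebraically closed and let $r\ge1$. For each $i\in\mathbb N$ we are given:

- a smooth $k$-algebra $A_i$ and a maximal ideal $\mathfrak n_i\subset A_i$;
- elements $f_{i1},\dots,f_{ir}\in\mathfrak n_i$ that generate a prime ideal of height $r$ different from $\mathfrak n_i$.

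Put $C_i=A_i/(f_{i1},\dots,f_{ir})$ and $P=k[t_1,\dots,t_r]$. The map $P\to A_i$, $t_j\mapsto f_{ij}$, is flat at $\mathfrak n_i$ by [Mat, Theorem 23.1]. After inverting an element outside $\mathfrak n_i$, we may assume it is flat. If $C_i$ is normal, we may also assume by (T6) that its fibres are geometrically normal.

For a finite nonempty set $I\subset\mathbb N$, let $D_I$ be the tensor product over $P$ of the $A_i$ with $i\in I$. Put
$$D=\varinjlim_I D_I,\qquad \mathfrak M_i=\mathfrak n_iD .$$
The maps $D_I\to D_{I'}$ and $D_I\to D$ are flat. Since $k$ is algebraically closed, the rings
$$D/(t)=\bigotimes_{j}C_j,\qquad D/\mathfrak M_i=\bigotimes_{j\ne i}C_j$$
are domains, where these tensor products are over $k$. Thus the $\mathfrak M_i$ are pairwise incomparable primes containing the prime $(t)$. The same description gives:
$$\text{if } i\notin I,\text{ then the contraction of }\mathfrak M_i\text{ to }D_I\text{ is }(t)D_I.\tag{1}$$

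Let $R$ be the localization of $D$ at the complement of $\bigcup_i\mathfrak M_i$. Put $\mathfrak p=(t)R$ and $\mathfrak m_i=\mathfrak M_iR$. For an ideal $J$ of $D$ or of $R$, write $J_I$ for its contraction to $D_I$.

### 4.2. Properties of the ring

**Theorem 1.** *The ring $R$ is a regular Noetherian domain, and the following hold.*

1. *Its maximal ideals are the $\mathfrak m_i$. Each $R_{\mathfrak m_i}$ is excellent, of dimension $\dim (A_i)_{\mathfrak n_i}$.*
2. *We have $(R/\mathfrak p)_{\mathfrak m_i}\cong(C_i\otimes_kk_i)_{\mathfrak n_i}$ for a field extension $k_i/k$.*
3. *Every infinite set of closed points of $\operatorname{Spec}R/\mathfrak p$ is dense.*
4. *If $\operatorname{char}k=0$ and all the $C_i$ are normal, then $R$ is Nagata.*

*Proof.* **Step 1. The local rings.** For $I\ni i$, the localization of $D_I$ at $\mathfrak n_iD_I$ is Noetherian and flat over $(A_i)_{\mathfrak n_i}$. Its maximal ideal is generated by $\mathfrak n_i$. By (T2), the same is true of the colimit $R_{\mathfrak m_i}$. Therefore $R_{\mathfrak m_i}$ is regular of the stated dimension.

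For each $j$, choose a tuple $u_j$ in $A_j$ that lifts a separating transcendence basis of $\operatorname{Frac}C_j$ over $k$. The map $P[u_j]\to A_j$ is étale at $(t)A_j$. Indeed, $t$ is a regular system of parameters of both local rings, and the residue field extension is finite separable. Hence $R_{\mathfrak m_i}$ is a filtered colimit of local-étale algebras over
$$\bigl(A_i\otimes_kk(u_j:j\ne i)\bigr)_{\mathfrak n_i}.$$
So it is excellent by (T5).

Assertion (2) holds with $k_i=\operatorname{Frac}(D/\mathfrak M_i)$. By (1), an element of $D\setminus(t)$ lies in only finitely many $\mathfrak M_i$. Together with Step 2, this gives (3).

**Step 2. The maximal ideals.** Let $J\subset D$ be an ideal contained in no $\mathfrak M_i$. We show that $J$ has an element outside $\bigcup_i\mathfrak M_i$.

Choose $I_0$ and $a\in J_{I_0}\setminus(t)$. Then choose $I\supset I_0$ with $J_I\not\subset\mathfrak n_iD_I$ for all $i\in I_0$. By (1), the element $a$ gives the same conclusion for $i\in I\setminus I_0$. Prime avoidance yields $b\in J_I$ outside $\mathfrak n_iD_I$ for every $i\in I$. In particular $b\notin(t)$, so by (1) it lies in no $\mathfrak M_i$.

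**Step 3. The Noetherian property.** Let $J\subset R$ be an ideal. The ring $R_{\mathfrak p}$ is Noetherian by Step 1, so $JR_{\mathfrak p}=J_IR_{\mathfrak p}$ for some $I$. We claim that
$$JR_{\mathfrak m_i}=J_IR_{\mathfrak m_i}\qquad\text{for all } i\notin I.\tag{2}$$

By (1), the flat map $(D_I)_{(t)}\to R_{\mathfrak m_i}$ is local. Its closed fibre is the domain $(R/\mathfrak p)_{\mathfrak m_i}$. By (T1), every element outside $\mathfrak p$ is a nonzerodivisor on $R_{\mathfrak m_i}/J_IR_{\mathfrak m_i}$. This ring therefore embeds in $R_{\mathfrak p}/J_IR_{\mathfrak p}$, where $J$ vanishes. This proves (2).

Take generators of $J_I$, and add finitely many elements of $J$ that generate $JR_{\mathfrak m_i}$ for each $i\in I$. These generate $J$ at every maximal ideal, so they generate $J$. Hence $R$ is Noetherian and regular. All its maximal ideals contain $\mathfrak p$, so its spectrum is connected and $R$ is a domain.

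**Step 4. The Nagata property.** Assume the hypotheses of (4). Let $\mathfrak q\subset R$ be prime, and choose $I$ so that (2) holds for $J=\mathfrak q$. The normalization $N$ of $D_I/\mathfrak q_I$ is finite. Let $N'$ be the finite $R/\mathfrak q$-algebra that $N$ generates in $\operatorname{Frac}(R/\mathfrak q)$.

For $i\notin I$, flatness and (2) give $N'_{\mathfrak m_i}=N\otimes_{D_I}R_{\mathfrak m_i}$. Applying (T6) to one factor at a time shows that $N\otimes_{D_I}D_{I'}$ is normal for every $I'\supset I$. Normality passes to filtered colimits and to localizations, so $N'_{\mathfrak m_i}$ is normal.

For each of the finitely many $i\in I$, the normalization of $(R/\mathfrak q)_{\mathfrak m_i}$ is finite by excellence. Thus the normalization of $R/\mathfrak q$ is generated by $N'$ and finitely many further elements. We conclude by (T4). ∎

**Corollary 1.** *Let $\mathbb P$ be a property that all regular local rings have. Suppose that some integral variety $X$ over an algebraically closed field $k$ has a complete intersection closed point $x$ such that $\mathcal O_{X_{k'},x}$ fails $\mathbb P$ for every field extension $k'/k$. Then $\mathbb P$ fails (QC).*

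*Proof.* Apply Theorem 1, taking every $(C_i,\mathfrak n_i)$ to be a small affine neighbourhood of $x$. ∎

## 5. Detailed discussion of the local case

Localizing the ring of §4 does not give a local example, because its local rings are excellent. We need a different construction.

**Situation.** Let $k$ be a countable field. Let $F_1,\dots,F_r\in k[Z_1,\dots,Z_m]$, with $r\ge1$, lie in $(Z)^2$ and form a regular sequence in $k[Z]_{(Z)}$. Put
$$\Lambda=k[Z]_{(Z)}/(F),\qquad A=k[x_1,\dots,x_m,y,z]_{(x,y,z)}.$$
Let $\mathfrak m$ be the maximal ideal of $A$, and let $K$ be its fraction field.

### 5.1. Frames

A *frame* is a tuple $g\in A^m$ with $g_i\equiv x_i \pmod{\mathfrak m^2}$. For a frame $g$, the tuple $(g,y,z)$ is a regular system of parameters. So $Z\mapsto g$ defines a flat local map $k[Z]_{(Z)}\to A$ with regular fibres, and $F(g)$ is a regular sequence. The closed fibre $A/(g)$ is a domain, so (T1) gives:
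$$\text{every } a\in A\setminus(g)\text{ is a nonzerodivisor on }A/(F(g)).\tag{3}$$

**Lemma 1.** *Let $g$ be a frame, let $a\in A\setminus(g)$, and let $0\ne h\in A$. There is a frame $g'\equiv g\pmod{a\mathfrak m^2}$ with $h\notin(g')$.*

*Proof.* Write $\widehat A=k[[g,y,z]]$. Let $e$ be the order of the nonzero series $\bar a=a(0,y,z)$. Expand
$$h=\sum_\beta h_\beta(y,z)\,g^\beta .$$
Among the indices with $h_\beta\neq0$, let $\beta$ be the one for which $(\beta_m,\dots,\beta_1)$ is lexicographically least. Choose $N\ge e+2$ with $N>|\beta|+\operatorname{ord}h_\beta$, and put
$$g'_i=g_i-a\,y^{N^i-e}.$$

Let $\gamma_i$ and $\alpha$ be the images of $g_i$ and $a$ in $\widehat A/(g')=k[[y,z]]$. Then $\gamma_i=\alpha y^{N^i-e}$ and $\alpha-\bar a\in(\gamma)\subset(\alpha y)$. So $\alpha$ is a unit multiple of $\bar a$, and $\operatorname{ord}\gamma_i=N^i$.

Let $\beta'\ne\beta$ satisfy $h_{\beta'}\ne0$, and let $j$ be the largest index with $\beta'_j\ne\beta_j$. Then $\beta'_j>\beta_j$, and
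$$\sum_i(\beta'_i-\beta_i)N^i\ \ge\ N^{j-1}(N-|\beta|)\ >\ \operatorname{ord}h_\beta .$$
Hence $h_\beta\gamma^\beta$ is the unique term of least order in the image of $h$. That image is therefore nonzero. ∎

List the nonzero elements of $\mathfrak m$ as $h_1,h_2,\dots$, and put $a_0=1$ and $a_\nu=h_1\cdots h_\nu$. Starting from $g^{(0)}=x$, Lemma 1 gives frames $g^{(\nu)}$ with
$$g^{(\nu+1)}\equiv g^{(\nu)}\pmod{a_\nu\mathfrak m^2},\qquad a_\nu\notin(g^{(\nu)}).\tag{4}$$
Every nonzero $h\in A$ divides infinitely many of the $h_\nu$. So, for fixed $\nu$, it divides $a_\mu/a_\nu$ for all large $\mu$.

### 5.2. Construction of the ring

Let $T=(T_1,\dots,T_r)$ be indeterminates. Inside $K[T]$ put
$$T^{(\nu)}=\frac{T-F(g^{(\nu)})}{a_\nu},\qquad S_\nu=A[T^{(\nu)}].$$
Each $S_\nu$ is a polynomial ring over $A$. For $\mu>\nu$ we have
$$T^{(\nu)}=\frac{F(g^{(\mu)})-F(g^{(\nu)})}{a_\nu}+\frac{a_\mu}{a_\nu}\,T^{(\mu)}.\tag{5}$$
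By (4), the first summand has entries in $\mathfrak m$. So the rings $S_\nu$ increase, and $T^{(\nu)}$ has entries in $\mathfrak mS_\mu$. Let $S_\infty=\bigcup_\nu S_\nu$.

**Lemma 2.** *For every nonzero $h\in A$, the map $A/hA\to S_\infty/hS_\infty$ is an isomorphism. If $h\mid a_\nu$, it sends $F(g^{(\nu)})$ to $T$.*

*Proof.* The map is injective because each $S_\nu$ is a polynomial ring over $A$. It is surjective by (5), applied with $h\mid a_\mu/a_\nu$. The last assertion follows from $T=F(g^{(\nu)})+a_\nu T^{(\nu)}$. ∎

In particular $\mathfrak mS_\infty$ is a maximal ideal. Let $S$ be the localization of $S_\infty$ at this ideal. Since $A$ is local, Lemma 2 also holds with $S$ in place of $S_\infty$. Put $B=S/(T)$.

**Lemma 3.** *The ring $B$ is a Noetherian local domain with $A\subset B\subset K$, and*
$$B/hB=A/(h,F(g^{(\nu)}))\qquad\text{whenever } h\mid a_\nu.\tag{6}$$

*Proof.* Formula (6) follows from Lemma 2.

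The ring $S$ is the union of the regular local rings $S'_\nu=(S_\nu)_{(\mathfrak m,T^{(\nu)})}$. Let $\nu\ge1$. By (3) and (4), the sequence $a_\nu,F(g^{(\nu)})$ is regular in $A$, and hence in $S'_\nu$. Since $T\equiv F(g^{(\nu)})\pmod{a_\nu}$, the sequence $a_\nu,T$ is regular in $S_\nu'$ too. Regular sequences in a Noetherian local ring can be permuted, so $a_\nu$ is a nonzerodivisor on $S'_\nu/(T)$.

Now $S_\nu[1/a_\nu]/(T)=A[1/a_\nu]$. So the nonzero ring $S'_\nu/(T)$ embeds in a localization of $A$, and thus in $K$. Passing to the colimit gives $A\subset B\subset K$.

It follows that every nonzero ideal of $B$ contains a nonzero element $h$ of $A$. By (6), that ideal is finitely generated. ∎

Let $R$ be the $(T)$-adic completion of $S$, and put $\mathfrak p=(T)R$. Passing to this completion spares us from proving that $S$ is Noetherian.

**Lemma 4.** *The ring $R$ is regular local of dimension $m+2$, with $\widehat R=\widehat A$ and $R/\mathfrak p=B$.*

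*Proof.* By (T3) and Lemma 3, $R$ is Noetherian and $\mathfrak p$-adically complete, with $R/\mathfrak p=B$. Hence $R$ is local. Since $(T)\subset\mathfrak mS$, its maximal ideal is $\mathfrak mR$, and
$$R/\mathfrak m^nR=S/\mathfrak m^nS=A/\mathfrak m^n .$$
The last equality is Lemma 2, applied to a nonzero $h\in\mathfrak m^n$. Thus $\widehat R=\widehat A$, and $R$ is regular of dimension $m+2$. ∎

### 5.3. The singularities of the quotient

**Theorem 2.** *The regular local ring $R$ and its quotient $B=R/\mathfrak p$ have the following properties.*

1. *The primes $\mathfrak q\subset B$ with $\operatorname{codim}B_{\mathfrak q}=r$ are dense in $\operatorname{Spec}B$.*
2. *If $m=r$, then $\operatorname{codim}B_{\mathfrak q}=r$ for every nonzero prime $\mathfrak q$.*
3. *If $\operatorname{char}k=0$, $m>r$, and $\Lambda$ is regular away from its closed point, then $R$ is Nagata.*

*Proof.* **Step 1. Comparison with an algebraic singularity.** Let $\mathfrak q$ be a nonzero prime of $B$, and put $\mathfrak Q=\mathfrak q\cap A$. Choose $0\ne h\in\mathfrak Q$, and choose $\nu$ with $h^2\mid a_\nu$. Put
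$$E=\bigl(A/(F(g^{(\nu)}))\bigr)_{\mathfrak Q}.$$
By (6), we have $B_{\mathfrak q}/(h^2)=E/(h^2)$. The element $h$ is a nonzerodivisor on both $B_{\mathfrak q}$ and $E$, by Lemma 3, (3) and (4). Hence these two rings have the same dimension and the same embedding dimension.

*Case: $\mathfrak Q\supset(g^{(\nu)})$.* The regular sequence $F(g^{(\nu)})$ lies in $\mathfrak Q^2$, and $\mathfrak Q$ contains $h\notin(g^{(\nu)})$. Therefore
$$\operatorname{codim}B_{\mathfrak q}=r,\qquad \dim B_{\mathfrak q}=\operatorname{ht}\mathfrak Q-r\ge m+1-r.\tag{7}$$

*Case: $\mathfrak Q\not\supset(g^{(\nu)})$.* The map $\Lambda\to E$ is flat with regular fibres, and the closed point of $E$ lies over a non-closed point of $\Lambda$. If $m=r$, then $\Lambda$ is Artinian and this case does not occur, which proves (2). If $\Lambda$ is regular away from its closed point, then $E$ and $B_{\mathfrak q}$ are regular.

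**Step 2. Density.** By (4), the frames converge to a tuple $g\in\widehat A^m$ with $g\equiv g^{(\nu)}\pmod{a_\nu\widehat A}$. The map $R\to\widehat R=\widehat A$ sends $T$ to $F(g)$. So it induces an $A$-algebra map
$$\phi:B\longrightarrow\widehat A/(g)=k[[y,z]].$$

We claim that $\phi$ is injective. Otherwise its kernel contains a nonzero element of $A$, and hence some $a_\nu$ with $\nu\ge1$. Then $(g)\widehat A$, which has height $m$, contains $(g^{(\nu)},a_\nu)\widehat A$, which has height $m+1$ by (4). This is impossible.

Now let $0\ne b\in B$. The elements $y-z^i$, $i\ge1$, are pairwise non-associate primes of $k[[y,z]]$. So one of them, say $h$, does not divide $\phi(b)$. The prime $\mathfrak q=\phi^{-1}\bigl(h\,k[[y,z]]\bigr)$ contains $h$ but not $b$. If $h^2\mid a_\nu$, it also contains $g^{(\nu)}$, because $g^{(\nu)}\equiv g\pmod{h\widehat A}$. By (7), we have $\operatorname{codim}B_{\mathfrak q}=r$. This proves (1).

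**Step 3. The Nagata property.** Assume the hypotheses of (3). The ring $B$ is Cohen–Macaulay, since $\widehat B=\widehat A/(F(g))$ is a complete intersection. By Step 1, its singular primes have height at least $m+1-r\ge2$. So $B$ is normal by Serre's criterion.

By (6), every proper quotient of $B$ is a quotient of the excellent ring $A$. Hence $B$ is Nagata by the first part of (T4), and $R$ is Nagata by the second. ∎

## 6. The least dimensions

**Theorem 3.** *Let $c\ge0$.*

1. *In every characteristic there is a $c$-bad regular local ring. In particular, $\mathsf{CI}_{\le c}$ does not satisfy (QC).*
2. *In every characteristic, the least dimension of a $c$-bad regular ring containing a field is $c+2$. Among local rings it is $c+3$.*
3. *The least dimension of a $c$-bad regular Nagata $\mathbb Q$-algebra is $c+3$. Among local rings it is $c+4$.*

*The non-local minima are attained by rings all of whose local rings are excellent.*

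*Proof.* **Step 1. Lower bounds.** Let $R$ be $c$-bad, with corresponding quotient $B=R/\mathfrak p$. Every local ring of $B$ has $\operatorname{codim}\le\operatorname{ht}\mathfrak p$. So $\operatorname{ht}\mathfrak p\ge c+1$, and
$$\dim R\ge c+1+\dim B.$$

No nonempty open subscheme of $\operatorname{Spec}B$ is regular, so $\dim B\ge1$. In a one-dimensional local domain the generic point is open, so $\dim B\ge2$ if $R$ is local.

If $R$ is Nagata, then $B[1/b]$ is normal for some $b\ne0$. It is not regular, so it has dimension at least $2$. If $R$ is also local, we may take $b$ in the maximal ideal, and then $\dim B\ge3$.

**Step 2. Non-local examples.** Put $r=c+1$, and let $k$ be algebraically closed. Choose pairwise coprime integers $e_0,\dots,e_r\ge2$, with product $e$. Set
$$C=k[x_0,\dots,x_r]/(x_j^{e_j}-x_0^{e_0}:1\le j\le r).$$
This ring is free of rank $e/e_0$ over $k[x_0]$. Consider the map $C\to k[s]$, $x_j\mapsto s^{e/e_j}$. Its image has fraction field $k(s)$, which has degree $e/e_0$ over $k(x_0)$. So the map is injective, and $C$ is a domain. It has $\operatorname{codim}=r$ at the origin. Theorem 1, with all $C_i=C$, gives a $c$-bad ring of dimension $r+1=c+2$.

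In characteristic zero, take instead the cone over a smooth complete intersection of $r$ quadrics in $\mathbb P^{r+1}$. It is a normal surface with $\operatorname{codim}=r$ at the vertex. Theorem 1 gives a $c$-bad Nagata ring of dimension $r+2=c+3$.

**Step 3. Local examples.** Apply Theorem 2 over the prime field, with $m=r$ and $F_j=Z_j^2$. This gives a $c$-bad local ring of dimension $c+3$.

Finally, apply Theorem 2 over $\mathbb Q$, with $m=r+1$ and $F_j=Z_j^2-Z_{r+1}^2$. These equations define a reduced union of $2^r$ lines through the origin. We obtain a $c$-bad Nagata local ring of dimension $c+4$. ∎

We close with two remarks.

**Remark 1** (Openness). Take $m=r=c+1$ in Theorem 2. The $\mathsf{CI}_{\le c}$-locus of the two-dimensional domain $B$ is then its generic point alone, so it is not constructible. Ikeda proves that this locus is open for quasi-excellent rings, and that the codimension function is constructible on quasi-compact excellent schemes [Ik, Main Theorems B and C]. Neither conclusion extends to quotients of regular local rings.

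**Remark 2** (Positive characteristic). We have determined the Nagata minima only in characteristic zero. Our proofs of the Nagata property use the first part of (T4), and we make no claim about those minima in characteristic $p$.
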